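\documentclass[a4paper,twocolumn,aps,pre]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Uniform finite-size scaling of the trapped two-dimensional Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finite-size scaling is proved for the critical square-lattice Ising model on a periodic strip of width $L$, in a trapping field $(|y|/\ell)^p$ with any $p>0$. Each transfer-matrix gap, multiplied by $L$, becomes a function of $x=L/\ell^\theta$, where $\theta=p/(p+15/8)$. The relative error vanishes as $L,\ell\to\infty$, whatever their ratio. The magnetization profile scales as well. For $x\to\infty$ the spectrum stays discrete, and finite-width corrections are at most of order $\exp[-c\,x^{1/(1-\theta)}]$. The logarithm of the number of levels below $E$ grows as $E^{1/(1+\theta)}$. For $p\to\infty$ the scaled inverse correlation length tends to $1/4$ if $x\le2$ and to $x$ if $x>2$, which corrects the published infinite-well formula.
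\end{abstract}

\maketitle

\section{Introduction}

Experiments on cold atomic gases are carried out in confining potentials, which round off any phase transition. To extract critical properties from them, or from simulations, one must know how the size $\ell$ of the trap and the size $L$ of the sample compete in limiting the correlation length.

Campostrini and Vicari~\cite{cv} argued that a trap alone limits it to $\ell^\theta$, and obtained the exponent $\theta$ from the renormalization group. De Queiroz, dos Santos, and Stinchcombe~\cite{qss} proposed that at finite $L$ the relevant variable is $L/\ell^\theta$. They supported this {\em ansatz} with transfer-matrix (TM) data for Ising strips of up to $24$ sites, and with a linear-response calculation. It has since been used for trapped bosons~\cite{ctv}, and trapped Ising correlations have been studied in conformal perturbation theory~\cite{am}. These works take scaling as a hypothesis.

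Rigorous results mostly concern a uniform field $H$. The scaling limit of the critical magnetization in such a field exists~\cite{cgn}, and its mass is of order $H^{8/15}$~\cite{cjn}. Jiang and Klausen~\cite{jk} recently obtained mixing estimates and bounds on TM traces, and showed that the lowest mass is isolated. Continuum magnetization densities in nonuniform fields on the plane are studied in Ref.~\cite{lss}. To our knowledge, neither the convergence of the trapped spectrum nor the crossover in $L/\ell^\theta$ has been established.

Our aim is to prove the {\em ansatz} of Ref.~\cite{qss} at the critical temperature, for all TM levels and uniformly in $L/\ell^\theta$, and then to find the asymptotic behavior of the scaling functions. The trapped model has no known exact solution. Its field vanishes on the axis and is unbounded far from it, and the width may be arbitrarily large compared with $\ell^\theta$. We deal with this by writing the logarithm of the TM trace as an integral of local magnetizations. These have scaling limits, and the field screens the contribution of distant rows.

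Section~\ref{sec:basic} defines the model, states the results, and lists the known facts on which they rest. Screening estimates are derived in Sec.~\ref{sec:screen}. In Sec.~\ref{sec:low} we take the scaling limit and treat bounded $L/\ell^\theta$. The high-field regime is the subject of Sec.~\ref{sec:high}, and the limit $p\to\infty$ that of Sec.~\ref{sec:well}. Section~\ref{sec:conc} contains our conclusions.

\section{Basic aspects}\label{sec:basic}

Spins $\sigma_v=\pm1$ occupy the sites $v=(s,y)$ of an $M\times L$ torus. The coordinate $s$ runs along the strip, and $-L/2<y\le L/2$. The Boltzmann weight is
\begin{equation}
\exp\Big[\beta_c\sum_{\langle vv'\rangle}\sigma_v\sigma_{v'}+\sum_v h(y)\,\sigma_v\Big],
\end{equation}
with $\beta_c=\frac12\ln(1+\sqrt2)$. The trapping field is
\begin{equation}
h(y)=(|y|/\ell)^p=\lambda^{-15/8}\,|y/\lambda|^p ,
\label{trap}
\end{equation}
where $\lambda=\ell^\theta$ and $\theta=p/(p+15/8)$. (A factor $\beta_c$ in the field would only rescale $\ell$.) We write
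\begin{equation}
x=\frac L\lambda,\qquad \alpha=\frac1{1-\theta}=1+\frac{8p}{15}.
\end{equation}

The symmetrized TM along $s$ has eigenvalues $\Lambda_0>\Lambda_1\ge\dots>0$. The gaps are $\Delta_n=\ln(\Lambda_0/\Lambda_n)$, and the correlation length is $\xi=1/\Delta_1$. The magnetization on row $y$ is $m_M(y)$, with $M=\infty$ for the infinitely long strip.

\begin{theorem}
Fix $p>0$. Let $L$ and $\ell$ tend to infinity in any manner, and put $N=\min(L,\lambda)$.

(i) There are continuous functions $0<g_1\le g_2\le\dots$ on $[0,\infty)$ such that, for each $n\ge1$,
\begin{equation}
\frac{L\,\Delta_n}{\pi\,g_n(x)}\to1 .
\label{main}
\end{equation}
The function $g_1$ is nondecreasing, with $g_1(0)=1/4$. The limits $\kappa_n=\lim_{x\to\infty}g_n(x)/x$ are finite and positive, and $\kappa_n\to\infty$ as $n\to\infty$.

(ii) There is a continuous function ${\cal M}(u,x)$, defined for $0\le x\le\infty$ and $|u|\le\frac12\max(1,x)$ and positive for $x>0$, such that for bounded $y/N$
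\begin{equation}
m_\infty(y)=N^{-1/8}\,[{\cal M}(y/N,x)+o(1)].
\end{equation}
For bounded $x$, the change in $L^{-1}\ln\Lambda_0$ caused by the trap is $L^{-2}[{\cal F}(x)+o(1)]$, with ${\cal F}$ continuous.

(iii) There are $c_n,C_n>0$ such that, for $x\ge1$,
\begin{equation}
|g_n(x)/x-\kappa_n|\le C_n\exp(-c_n x^{\alpha}).
\label{rate}
\end{equation}

(iv) The number ${\cal N}(E)$ of levels $\pi\kappa_n\le E$ satisfies
\begin{equation}
\ln{\cal N}(E)\sim(1+\theta)\Big(\frac{A_p}{\theta}\Big)^{\theta/(1+\theta)}E^{1/(1+\theta)}
\label{count}
\end{equation}
as $E\to\infty$, where $A_p>0$ is given by Eq.~(\ref{Ap}).

(v) As $p\to\infty$, one has $\kappa_1\to1$ and
\begin{equation}
g_1(x)\to\begin{cases}1/4,&x\le2,\\ x,&x>2.\end{cases}
\label{well}
\end{equation}
\end{theorem}

The case $n=1$ of (i) is the correlation-length scaling of Ref.~\cite{qss}, Eq.~(15) there. Since the convergence is uniform, it includes taking $L\to\infty$ first, in which case $\xi\sim\ell^\theta/\pi\kappa_1$.

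Below, $B_r(v)$ is the box of sites within sup-distance $r$ of $v$, and boxes are always small enough not to wrap around the torus. Superscripts $\pm$ refer to boundary spins, and a subscript $0$ to zero field. The letters $c,C$ denote positive constants. Besides the Griffiths, FKG, and GHS inequalities, we use the following known results.

(A) In zero field, a correlation of $2k$ spins is at most the sum over pairings of products of two-point functions~\cite{newman}. For any fields, possibly infinite, the difference $\langle\sigma_v\rangle^+-\langle\sigma_v\rangle^-$ in a box is at most its zero-field value~\cite{dss}.

(B) In zero field, a rectangle of size $r$ and given shape is crossed lengthwise by a path of plus spins with probability at least $c$. This holds whatever the spins at distance more than $\delta r$ from it, with $c$ depending on the shape and on $\delta$. By FKG it remains true in nonnegative fields. Moreover $\langle\sigma_v\rangle^+_{B_r(v),0}\le Cr^{-1/8}$, and $\langle\sigma_v\sigma_{v'}\rangle_0\ge cr^{-1/4}$ for $v,v'\in B_r$ with free boundary on $B_{2r}$. These are standard consequences of the crossing estimates of Ref.~\cite{dhn}.

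(C) For every $\epsilon>0$ there are $K$ and $b_0$ with the following property. Take $b\ge b_0$, and consider the Fortuin--Kasteleyn (FK) representation, with a ghost vertex, of the box $B_{3b}$ with free boundary and field $Kb^{-15/8}$. With probability at least $1-\epsilon$, a circuit of sites, all connected to the ghost, surrounds $B_b$. This is the ``good annulus'' estimate of Ref.~\cite{cjn}, Sec.~3.

(D) On zero-field tori with $M/N$ and $L/N$ tending to finite positive limits, $N^{k/8}\langle\sigma_{v_1}\cdots\sigma_{v_k}\rangle_0$ converges when the $v_i/N$ tend to distinct points~\cite{bi}.

(E) In zero field, the periodic strip has $\ln\Lambda_0=f_bL+\pi/(12L)+o(1/L)$, with $f_b$ a constant, and $\Delta_1\sim\pi/(4L)$~\cite{ff}. A strip of width $W$ with both edges fixed to plus has $\Delta_1\sim2\pi/W$~\cite{abraham}.

\section{Screening by the field}\label{sec:screen}

In this section $h(y)$ is any nonnegative profile. The value $+\infty$ is allowed, and pins a row. Constants do not depend on the profile. A {\em minus path} is a nearest-neighbor path of minus spins. The first lemma adapts the block argument of Ref.~\cite{cjn} to arbitrary boundary spins.

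\begin{lemma}\label{lem:path}
Let $h\ge h_*$ on $B_{3r}(v)$. Whatever the spins outside this box, a minus path joins $B_r(v)$ to a site at distance $2r$ from $v$ with probability at most $C\exp(-c\,r h_*^{8/15})$.
\end{lemma}

{\em Proof.} Let $F$ be the event that a minus path inside $B_{3b}$ joins $B_b$ to the edge of $B_{3b}$. Put the field $Kb^{-15/8}$ on $B_{3b}$ and no field on $B_{6b}\setminus B_{3b}$. Let $P^\pm$ be the resulting measures on $B_{6b}$.

Under $P^+$, the FK configuration in $B_{3b}$ dominates the free one, and sites connected to the ghost are plus. Hence $P^+(F)\le\epsilon$ by (C). By (B) and FKG, the field-free annulus contains a minus circuit around $B_{3b}$ with $P^+$-probability at least some $c_0$, independent of $K$. Conditioning on the outermost such circuit gives $P^+(F)\ge c_0P^-(F)$. Since $F$ is decreasing, its probability is at most $\epsilon/c_0$ for any spins outside $B_{6b}$ and any larger field. We fix $\epsilon$ so that $4(\epsilon/c_0)^{1/169}\le e^{-1}$.

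For $0<h_*\le Kb_0^{-15/8}$, take $b=\lceil(K/h_*)^{8/15}\rceil$ and tile the lattice by translates of $B_b$. We may assume $r\ge10b$, since the claim is otherwise trivial. The minus path meets a self-avoiding chain of $n=\lfloor r/3b\rfloor$ adjacent tiles, and $F$ occurs around each of them. At least $n/169$ of these tiles have disjoint boxes $B_{6b}$, all inside $B_{3r}(v)$. There are at most $Cn^24^n$ chains, so the probability is at most $Cn^2e^{-n}$, as required.

For large $h_*$, each spin is minus with conditional probability at most $e^{8\beta_c-2h_*}$, and counting paths gives the bound $Ce^{-rh_*}$. Intermediate values follow by monotonicity in $h_*$. $\square$

\begin{lemma}\label{lem:screen}
Let two systems have the same bonds and fields on a set $U\supset B_r(v)$. With minus spins outside $U$, let $q$ be the probability that a minus path joins the exterior of $U$ to $B_r(v)$. Then the two magnetizations at $v$ differ by $|\delta m|\le Cq\,r^{-1/8}$.
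\end{lemma}

{\em Proof.} Both magnetizations lie between $\langle\sigma_v\rangle_U^-$ and $\langle\sigma_v\rangle_U^+$. Put $B=B_{r-1}(v)$, and reveal the minus cluster of the exterior within $U\setminus B$. If it misses $B_r(v)$, the unrevealed region contains $B$ and has plus boundary spins. The conditional magnetization is then at least $\langle\sigma_v\rangle_U^+$. Otherwise it is at least $\langle\sigma_v\rangle_B^-$. Therefore
\[
\langle\sigma_v\rangle_U^+-\langle\sigma_v\rangle_U^-\le q\,\big[\langle\sigma_v\rangle_B^+-\langle\sigma_v\rangle_B^-\big].
\]
The bracket is at most $Cr^{-1/8}$ by (A) and (B). $\square$

We apply this in three geometries.

(a) If the systems agree on $B_{3r}(v)$ and $h\ge h_*$ there, Lemma~\ref{lem:path} gives
\begin{equation}
|\delta m|\le Cr^{-1/8}\exp(-c\,r h_*^{8/15}).
\label{box}
\end{equation}

(b) Suppose that they have the same period $Q$ in one direction, and agree on a piece of cylinder of half-length $D\ge Q$ centered at $v$. By (B) and FKG, each slice of length $Q$ contains a plus circuit around the cylinder with conditional probability at least $c$. Taking $r=\lfloor Q/10\rfloor$, we get
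\begin{equation}
|\delta m|\le CQ^{-1/8}e^{-cD/Q}.
\label{cyl}
\end{equation}

(c) Let $4r\le R\le\rho r$. Suppose that the systems have the same length $M\ge10r$, possibly infinite, and widths above $2(R+10r)+2$. Suppose also that their fields agree for $|y|\le R+10r$, and that $h\ge h_*$ for $R\le|y|\le R+10r$. Then Eq.~(\ref{box}) holds on all rows $|y|\le R$, with constants depending on $\rho$.

To prove (c), take $v$ at $s=0$ and $k=3+\lceil rh_*^{8/15}\rceil$. Let $U$ be the set $|y|\le R+10r$, $|s|\le kR$, and follow a minus path outward from $B_r(v)$. It may reach one of the rows $y=\pm(R+5r)$ while $|s|\le(k-1)R$. It then realizes the event of Lemma~\ref{lem:path} for one of $O(\rho k)$ boxes centered on these rows. If not, it traverses $k-2$ consecutive slices of length $R$ between these rows. By (B), a transverse plus crossing blocks each slice with conditional probability at least $c$. Thus
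\[
q\le Ck\exp(-c\,rh_*^{8/15})+2(1-c)^{k-2},
\]
which gives Eq.~(\ref{box}). If $M\le2kR+2$, we drop the restrictions on $s$, and only the first alternative occurs.

We now pass from magnetizations to the spectrum. With $Z$ the torus partition function, define
\begin{equation}
\Theta(M)=\sum_{n\ge0}e^{-M\Delta_n}=Z/\Lambda_0^M .
\end{equation}
The derivative of $\ln\Theta$ with respect to $h(y)$ is $M[m_M(y)-m_\infty(y)]$. When a uniform field $H\to\infty$ is added, $\Theta\to1$. This gives the exact identity
\begin{equation}
\ln\Theta(M)=M\int_0^\infty\! dH\sum_y\big[m_\infty(y)-m_M(y)\big]_{h+H}.
\label{trace}
\end{equation}
Four estimates follow. In the first two, $r=\lfloor\min(M,L)/10\rfloor$.

First, let $h_r(y)$ be the smallest field on rows within $3r$ of $y$. By (a), the bracket in Eq.~(\ref{trace}) is bounded in absolute value by
\begin{equation}
Cr^{-1/8}\exp\big\{-c\,r\,[H+h_r(y)]^{8/15}\big\}.
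\label{dom}
\end{equation}

Second, take two profiles $h,h'$ with the same pinned rows. Linear interpolation between them, and (a) with $h_*=0$, give
\begin{equation}
|\ln\Theta-\ln\Theta'|\le CMr^{-1/8}\sum_y|h(y)-h'(y)|,
\label{lip}
\end{equation}
the sum being over unpinned rows.

Third, take the geometric mean of the bounds (\ref{cyl}) and (\ref{dom}). Since $\int_0^\infty\exp(-crH^{8/15})\,dH=Cr^{-15/8}$, we find
\begin{equation}
\ln\Theta(M)\le C\,(M/L)\,e^{-cM/L},\qquad M\ge4L.
\label{gap}
\end{equation}

Fourth, consider two systems in geometry (c) whose fields are both at least the trapping field (\ref{trap}). For $|y|\le R$, apply (c) to $m_M$ and to $m_\infty$, with $h_*=H+h(R)$. For $|y|>R$, apply (a) to $m_\infty-m_M$ in each system, with $h_*=H+h(|y|-3r)$. Integration over $H$ gives
\begin{equation}
|\ln\Theta-\ln\Theta'|\le\frac{CM}{r^2}\sum_{y\ge R-3r}e^{-c\,r\,h(y)^{8/15}},
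\label{comp}
\end{equation}
where $h$ is the field (\ref{trap}). The central rows have been absorbed into the terms with $R-3r\le y\le R$. The constants depend on $\rho$ only.

\section{Scaling limit and low-field regime}\label{sec:low}

\begin{lemma}\label{lem:lim}
Let $N\to\infty$, with $M/N\to\tau$ and $L/N\to w$ in $(0,\infty]$. Let $h\ge0$ and $N^{15/8}h(y)-V(y/N)\to0$ uniformly for bounded $y/N$, with $V$ continuous. If $\tau=w=\infty$, assume $\liminf_{|u|\to\infty}V(u)>0$. Then, for $y/N\to u$, $N^{1/8}m_M(y)$ has a finite limit that depends only on $V,\tau,w$, and $u$.
\end{lemma}

{\em Proof.} Let $\tau$ and $w$ be finite first. As in Ref.~\cite{cgn}, we treat the field as a change of measure. With $X=\sum_vh(y)\sigma_v$,
\begin{equation}
m_M(y)=\langle\sigma_ve^X\rangle_0/\langle e^X\rangle_0,\qquad\langle e^X\rangle_0\ge1 .
\end{equation}
Fixing plus spins outside two disjoint boxes, (B) gives $\langle\sigma_v\sigma_{v'}\rangle_0\le C(1+|v-v'|)^{-1/4}$. By (A), the rescaled multipoint functions are then uniformly square integrable. Together with (D), this shows that each $\langle X^{2k}\rangle_0$ and $N^{1/8}\langle\sigma_vX^{2k+1}\rangle_0$ converges. Again by (A), both are at most $(2k+1)!!\,C^{k+1}$. The two exponential series therefore converge to their termwise limits.

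If $\tau<\infty=w$, replace $L$ by $\lfloor w_0N\rfloor$. By (b), this changes $N^{1/8}m_M$ by an amount that vanishes as $w_0\to\infty$, uniformly for large $N$. If $w<\infty=\tau$, shorten $M$ in the same way. If both are infinite, first shorten $L$ by means of (c), with $R=4r$, $r=\lfloor w_0N/40\rfloor$, and $h_*\ge cN^{-15/8}$. Then shorten $M$ by means of (b). In every case the sequence is uniformly approximated by convergent ones, whose limits depend only on the stated data. $\square$

Return to the trap, with $N=\min(L,\lambda)$, and consider any sequence along which $x$ converges in $[0,\infty]$. The limiting width and profile are
\[
w=\max(1,x),\qquad V(u)=\min(1,x)^{p+15/8}\,|u|^p .
\]
In Eq.~(\ref{trace}) put $y=Nu$ and $H=N^{-15/8}\gamma$, and let $M/N\to\tau<\infty$. All powers of $N$ cancel. The integrand converges by Lemma~\ref{lem:lim}, and Eq.~(\ref{dom}) dominates it by an integrable function of $(u,\gamma)$. This includes $w=\infty$, because $V$ then grows as $|u|^p$. Hence
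\begin{equation}
\sum_{n\ge0}e^{-\tau N\Delta_n}\to\Theta_x(\tau)<\infty\qquad\text{for all }\tau>0 .
\label{laplace}
\end{equation}
By the continuity theorem for Laplace transforms~\cite{feller}, the counting measures of the $N\Delta_n$ converge to a locally finite, integer-valued measure. It follows that
\begin{equation}
N\Delta_n\to E_n(x)\in[0,\infty],\quad\Theta_x(\tau)=\sum_{n\ge0}e^{-\tau E_n(x)},
\end{equation}
and that $E_n(x)\to\infty$ as $n\to\infty$.

The limit is the same along all sequences with the same limiting $x$. A diagonal argument then shows that $E_n$ is continuous on the compact interval $[0,\infty]$. Define $g_n=\max(1,x)E_n/\pi$. Equation~(\ref{main}) follows by passing to subsequences, provided that $0<E_n(x)<\infty$ for all $n\ge1$ and all $x\in[0,\infty]$. We check this now for finite $x$, and in Sec.~\ref{sec:high} for $x=\infty$.

By Eq.~(\ref{gap}), $\Theta_x(\tau)\to1$ as $\tau\to\infty$, so $E_1>0$. In zero field, $Z$ is at least the $L$th power of the leading eigenvalue of the TM along $y$. Then (E) and Eq.~(\ref{lip}) give, for $\tau\le w$,
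\[
\ln\Theta_x(\tau)\ge\frac{\pi}{12}\Big(\frac w\tau-\frac\tau w\Big)-C\tau^{7/8}.
\]
This diverges as $\tau\to0$, so every $E_n$ is finite. At $x=0$ the limit is that of zero field, and (E) gives $g_1(0)=1/4$.

The monotonicity of $g_1$ comes from a standard argument~\cite{simon}. Let $S_s$ be the total spin of column $s$. For any function $f$ of that column, $KS_s\pm f$ are both increasing if $K$ is large. By FKG, $K^2\langle S_0;S_s\rangle$ then bounds the autocovariance of $f$. Hence $\Delta_1$ is the decay rate of $\langle S_0;S_s\rangle$, and GHS implies that
\begin{equation}
\Delta_1\ \text{is nondecreasing in every }h(y)\in[0,\infty].
\label{mono}
\end{equation}

The existence and continuity of ${\cal M}$ follow from Lemma~\ref{lem:lim} with $\tau=\infty$. For a lower bound, let $X'$ be the part of $X$ in $B_{N/10}(v)$. The Griffiths inequalities give $m_\infty(y)\ge\langle\sigma_vX'\rangle_0/\langle e^{X'}\rangle_0$. By (A) and (B), for bounded $y/N$,
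\[
N^{1/8}m_\infty(y)\ge c\,\min(1,x)^{p+15/8}.
\]
For an upper bound, GHS gives $m_\infty(y)\le\langle\sigma_vX\rangle_0$. Fixing plus spins outside two disjoint pieces of cylinder, (b) shows that the zero-field correlation is at most $CL^{-1/4}e^{-c|s|/L}$ at separations $|s|\ge4L$. Thus, for bounded $x$,
\begin{equation}
c\,\ell^{-p}L^{p+7/4}\le m_\infty(y)\le C\,\ell^{-p}L^{p+7/4}.
\label{lin}
\end{equation}
This is the linear-response scaling of Ref.~\cite{qss}. Finally, the trap changes $\ln\Lambda_0$ by $\int_0^1dz\sum_yh(y)\,m_\infty(y)|_{zh}$. By bounded convergence, $L$ times this quantity has a limit ${\cal F}(x)$. This completes the proof of (ii).

\section{High-field regime}\label{sec:high}

Here $x\ge1$, so $N=\lambda$. Apply Eq.~(\ref{comp}) to a strip of width $x\lambda$ and a much wider one, with $r=\lfloor x\lambda/40\rfloor$ and $R=4r$. Since $r\,h(y)^{8/15}=(r/\lambda)^\alpha(y/r)^{8p/15}$, the scaling limit gives, for large $x$ and $\tau\ge x$,
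\begin{equation}
|\ln\Theta_x(\tau)-\ln\Theta_\infty(\tau)|\le C\tau\,e^{-cx^\alpha}.
\label{xinf}
\end{equation}
Take $\tau=x^2$ and let $x\to\infty$. Equations~(\ref{gap}) and (\ref{xinf}) show that $\Theta_\infty(\tau)\to1$, so $E_1(\infty)>0$.

We next find the behavior of $\Theta_\infty$ at small $\tau$. Let $\mu_\tau(\gamma)$ be the limit in Lemma~\ref{lem:lim} for $w=\infty$ and constant $V=\gamma$, and put
\begin{equation}
\varphi(\gamma)=\int_\gamma^\infty[\mu_\infty(\gamma')-\mu_1(\gamma')]\,d\gamma' .
\end{equation}
By Eq.~(\ref{dom}), $\varphi$ is continuous and $|\varphi(\gamma)|\le C\exp(-c\gamma^{8/15})$.

For a uniform field $\gamma M^{-15/8}$, with $M\to\infty$ and $L/M\to\infty$, Eq.~(\ref{trace}) gives $\ln\Theta(M)=(L/M)[\varphi(\gamma)+o(1)]$. Hence $\varphi\ge0$. In zero field we may also compute $Z$ with the TM along $y$. Its leading eigenvalue dominates, by Eq.~(\ref{gap}), and (E) yields $\varphi(0)=\pi/12$. Therefore
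\begin{equation}
A_p=\int_{-\infty}^\infty\varphi(|z|^p)\,dz
\label{Ap}
\end{equation}
is finite and positive.

In the trap, let $M\to\infty$, $Y=(\lambda/M)^{1/\theta}\to\infty$, and $L/(MY)\to\infty$. Then $M^{15/8}h(y)=|y/(MY)|^p$. Seen from the row $y=zMY$ on the scale $M$, this profile tends to the constant $|z|^p$. We apply Lemma~\ref{lem:lim} with $N=M$ and the origin at that row. In the variables $z$ and $\gamma=M^{15/8}H$, Eq.~(\ref{dom}) dominates the integrand of Eq.~(\ref{trace}) by
\[
C\exp\{-c\,[\gamma+(|z|-1)_+^p]^{8/15}\}.
\]
Hence $\ln\Theta(M)=Y[A_p+o(1)]$. For any sequence $\tau\to0$, Eq.~(\ref{laplace}) lets us choose lattices of this kind with $M/\lambda\sim\tau$ and $|\ln\Theta(M)-\ln\Theta_\infty(\tau)|\le1$. We conclude that
\begin{equation}
\ln\Theta_\infty(\tau)\sim A_p\,\tau^{-1/\theta},\qquad\tau\to0 .
\label{heat}
\end{equation}
In particular every $E_n(\infty)$ is finite. This completes the proof of (i), with $\kappa_n=E_n(\infty)/\pi$.

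Kohlbecker's Tauberian theorem~\cite{bgt} states that the behavior (\ref{heat}) of a Laplace transform is equivalent to $\ln{\cal N}(E)\sim\min_\tau(\tau E+A_p\tau^{-1/\theta})$. Evaluating the minimum gives Eq.~(\ref{count}).

To obtain (iii), we extract a single level from Eq.~(\ref{xinf}). Fix $n$, and let $E'$ be the first level at $x=\infty$ strictly above $E_n(\infty)$. Let $\Pi(z)=\prod_i(z-z_i)^2$, where the $z_i$ are the distinct values of $e^{-E_k(\infty)}$ for $0\le k\le n$. For $j\ge x$, consider
\[
\Sigma_x=\sum_{k\ge0}e^{-jE_k(x)}\,\Pi\big(e^{-E_k(x)}\big).
\]
This is a fixed linear combination of $\Theta_x(j),\Theta_x(j+1),\dots$. By Eq.~(\ref{dom}), these are bounded uniformly for $x\ge1$. Equation~(\ref{xinf}) therefore gives $|\Sigma_x-\Sigma_\infty|\le Cje^{-cx^\alpha}$.

All levels below $E'$ drop out of $\Sigma_\infty$, so $\Sigma_\infty\le Ce^{-jE'}$. Every term of $\Sigma_x$ is nonnegative, and we keep only $k=n$. For large $x$, continuity places $E_n(x)$ close to $E_n(\infty)$. We obtain
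\[
|E_n(x)-E_n(\infty)|^2\le Ce^{-j[E'-E_n(\infty)]/2}+Cj\,e^{jE'-cx^\alpha}.
\]
Choose $j=cx^\alpha/2E'$, which exceeds $x$ for large $x$ because $\alpha>1$. This proves Eq.~(\ref{rate}).

\section{Infinite-well limit}\label{sec:well}

We fix $x\in(0,\infty]$ and take $\lambda\to\infty$, followed by $p\to\infty$. The following comparison is used three times. Suppose that two systems satisfy $\ln\Theta(M)-\ln\Theta'(M)\to0$ for $M=\lfloor\tau\lambda\rfloor$ and every $\tau\ge1$. Suppose also that their traces are bounded at $\tau=1$, as Eq.~(\ref{dom}) ensures in each case below. Then
\[
e^{-M\Delta_1}\le\Theta(M)-1\le Ce^{-(M-\lambda)\Delta_1'}+o(1),
\]
and likewise with the systems exchanged. Taking $\tau$th roots and letting $\tau\to\infty$ last, we find that $\lambda\Delta_1$ and $\lambda\Delta_1'$ have the same limit points.

For $x\le2$, the scaling limit of $\lambda^{7/8}\sum_yh(y)$ is at most $2/(p+1)$. By Eq.~(\ref{lip}), the comparison applies to the trapped strip and the zero-field one. Hence $g_1(x)\to1/4$.

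For $x>2$, take a small $\delta>0$ and pin the rows $|y|\ge(1+3\delta)\lambda$. Use Eq.~(\ref{comp}) with $R=\lceil(1+2\delta)\lambda\rceil$ and $r=\lfloor\delta\lambda/20\rfloor$. In the scaling limit, the pinning changes $\ln\Theta$ by at most
\[
C\tau\int_{1+\delta}^\infty\exp(-c\,u^{8p/15})\,du ,
\]
with constants independent of $p$. This tends to zero, so the comparison applies. By Eq.~(\ref{mono}), removing the field between the pinned rows can only lower the gap. What remains is a zero-field strip of width $2(1+3\delta)\lambda$ with plus edges. By (E), $\liminf\lambda\Delta_1\ge\pi/(1+3\delta)$.

For the opposite bound, pin the rows $|y|\ge(1-\delta)\lambda$, which can only raise the gap. The remaining field is at most $(1-\delta)^p\lambda^{-15/8}$. By Eq.~(\ref{lip}) and the comparison, it may be removed, and (E) gives $\limsup\lambda\Delta_1\le\pi/(1-\delta)$. Letting $\delta\to0$, we get $\lambda\Delta_1\to\pi$, which proves (v).

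Equation~(16) of Ref.~\cite{qss} gives $\max(1/4,x/8)$ for this limit. It was obtained by treating the well as a {\em periodic} strip of width $2\ell$. A steep trap instead fixes the spins at its walls, as Ref.~\cite{cv} anticipated. This multiplies the gap by eight, and makes the limiting function jump from $1/4$ to $2$ at $x=2$.

\section{Discussion and Conclusions}\label{sec:conc}

We have shown that the TM levels of the trapped critical Ising strip are governed by the single variable $L/\ell^\theta$, for every trap exponent and every ratio of the two lengths. For the harmonic trap the results include $\xi\propto\ell^{16/31}$ and $m_\infty(0)\propto\ell^{-2/31}$, with convergent amplitudes. These are the exponents predicted in Ref.~\cite{cv} and observed in Ref.~\cite{qss}.

The theorem also locates the boundary between the two regimes at $L\sim\ell^\theta$. Linear response, Eq.~(\ref{lin}), fails in the window $\ell^\theta\ll L\ll\ell$, although the trap is shallow there in the sense of Ref.~\cite{qss}. In that window the width quickly becomes irrelevant. For $p=2$, the corrections to the scaled levels are at most of order $\exp(-c\,x^{31/15})$.

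Equation~(\ref{count}) is a counterpart, for a trap, of Cardy's formula for the density of states~\cite{cardy}. Its exponent is $31/47$ for $p=2$, and its amplitude involves only the model in a uniform field. As $p\to\infty$, one has $\theta\to1$ and $A_p\to\pi/6$. The right-hand side then becomes $2\sqrt{\pi E/6}$, which is Cardy's result for central charge $1/2$ on a strip of width $2$.

Our proofs are restricted to spin $1/2$ at the critical temperature. They do not cover the temperature argument of the scaling {\em ansatz}, the energy density, or the spin-$1$ and Blume--Capel models of Ref.~\cite{qss}. They also give no closed form for the $\kappa_n$ at finite $p$, and no rate for the lattice corrections in Eq.~(\ref{main}).

\end{document}
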